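# A short proof of the Ho–Perera theorem on critical $N$-Laplacian problems, with a polynomial threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho and Perera proved that the Dirichlet problem for $-\Delta_N u=h(u)e^{\alpha|u|^{N/(N-1)}}$ has a nontrivial solution when the nonlinearity starts between two consecutive cohomological eigenvalues and $\liminf_{|t|\to\infty} th(t)$ exceeds a threshold. Their threshold is of order $\exp(c/\sigma_0^{N-1})$, where $\sigma_0$ is the margin above the lower eigenvalue. We give a short proof that uses no regularity theory and lowers the threshold to order $\sigma_0^{-N}$. Pushing the boundary inward frees a ball of radius comparable to $\sigma_0$. A Moser function placed in that ball does not interact with the rest of the linking set. The same argument proves their theorem below the first eigenvalue, with the same constant.

## 1. Introduction

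Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain, and let $d$ be the radius of the largest open ball in $\Omega$. Let $N'=N/(N-1)$ and $\alpha>0$. We seek nontrivial weak solutions of
$$
-\Delta_Nu=f(u):=h(u)e^{\alpha|u|^{N'}}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}
$$
Throughout, $h$ is continuous and bounded, and
$$
\beta:=\liminf_{|t|\to\infty}th(t)\in(0,\infty],\qquad G(t):=\int_0^tf(\tau)\,d\tau .
$$

Let $W=W_0^{1,N}(\Omega)$, with norm $\|u\|=\|\nabla u\|_{L^N}$ and unit sphere $S$. Functions in $W$ are extended by zero outside $\Omega$. Let $i$ be the $\mathbb Z_2$-cohomological index of Fadell and Rabinowitz [FR]. Perera's eigenvalues [Pe] are
$$
\lambda_k=\inf\Big\{\sup_MQ:\ M=-M\subset S,\ i(M)\ge k\Big\},\qquad Q(u)=\frac{\|u\|^N}{\int_\Omega|u|^N}.
$$
They satisfy $0<\lambda_k<\infty$, and $\lambda_1=\inf Q$. We use the hypothesis
$$
G(t)\le\tfrac1N(\lambda_k-\sigma_1)|t|^N\quad\text{for }|t|\le\delta,\quad\text{for some }\sigma_1,\delta>0, \tag{H$_k$}
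$$
and the notation
$$
\beta_*(r,\sigma)=\frac{1}{N\alpha^{N-1}}\Big(\frac Nr\Big)^N\exp\Big(\frac{\sigma\,N!\,(r/N)^N}{N-1}\Big).
$$

**Theorem.**

**(a)** *Assume* (H$_1$), *and that $G(t)\ge-\sigma_0t^N/N$ for $t\ge0$, where $\sigma_0\ge0$. If $\beta>\beta_*(d,\sigma_0)$, then* (P) *has a nontrivial solution.*

**(b)** *Let $k\ge2$, and let $\Omega$ be Lipschitz near at least one boundary point. There is a constant $K=K(\Omega,k)>0$ with the following property. Assume* (H$_k$), *and that for some $\sigma_0>0$*
$$
G(t)\ge\tfrac1N(\lambda_{k-1}+\sigma_0)|t|^N\quad\text{for all }t. \tag{1}
$$
*If*
$$
\beta>\frac{K}{\alpha^{N-1}\sigma_0^{N}}, \tag{2}
$$
*then* (P) *has a nontrivial solution.*

### Previous results

Existence below $\lambda_1$ goes back to Adimurthi [A], de Figueiredo, Miyagaki and Ruf [FMR], and do Ó [O]. Above $\lambda_1$, the case $N=2$ was treated in [FMR] and by Fu and Perera [FP]. Yang and Perera [YP] treated the nonlinearity $\lambda|u|^{N-2}ue^{|u|^{N'}}$ for all $N$.

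For general $N$ and finite $\beta$, the best results I know under hypotheses of the above type are those of Ho and Perera [HP]. They assume that $\Omega$ is smooth, $h(t)\to0$ as $|t|\to\infty$, and $\beta<\infty$. Under these assumptions, their Theorem 1.1 is (a). Their main result, Theorem 1.3, is (b) with (2) replaced by
$$
\beta>\frac1{\alpha^{N-1}}\Big(\frac Nd\Big)^Ne^{c_0/\sigma_0^{N-1}}\qquad\text{for a suitable }c_0=c_0(\Omega,\alpha,k). \tag{3}
$$

**Part (b) contains that theorem.** Since $1<N'\le2$, we have $e^y\ge y^{N'}$ for all $y\ge0$. Taking $c_0=(K(d/N)^N)^{1/N'}$ and $y=c_0/\sigma_0^{N-1}$ shows that (3) implies (2).

### What is new

The threshold (2) is polynomial in $1/\sigma_0$ instead of exponential, and the assumptions on $\Omega$ and $h$ are weaker. The main contribution is the proof, which is simpler than that of [HP] in three ways.

1. **There are no interaction estimates.** In [HP] the energy is maximized over sums of a low-energy function and an overlapping Moser function. This needs a long asymptotic analysis of the cross terms and the maximizers. Here one change of variables makes the supports disjoint (Lemma 2), so the energies add.
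2. **Only the definition of $\lambda_k$ is used.** We need neither the index of the sublevel sets of $Q$ nor the theorem of Degiovanni and Lancelotti [DL2] on compact, $C^1$-bounded subsets of them. Both are used in [HP] and [YP].
3. **One short level estimate serves both parts.** After a suitable normalization, a monotonicity argument reduces it to one application of Fatou's lemma (Lemma 1).

Separating supports is a known idea [GR, ZCR, YP]. In those papers regular functions are multiplied by a cutoff. We use instead the classical device of transplanting by a diffeomorphism close to the identity, which works uniformly on all of $W$. Lemmas 3 and 4 are versions of known linking and compactness arguments, and we prove them in full.

### Standard facts used

**The Trudinger–Moser inequality** [M]. Let $\omega$ be the area of the unit sphere of $\mathbb R^N$, and let $\alpha_N=N\omega^{1/(N-1)}$. Then
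$$
\sup_{\|u\|\le1}\int_\Omega e^{\alpha_N|u|^{N'}}<\infty .
$$
As usual, it follows that
$$
E(u)=\frac1N\|u\|^N-\int_\Omega G(u)
$$
is $C^1$ on $W$. Its critical points are the weak solutions of (P). A $(PS)_c$ sequence is a sequence with $E(u_j)\to c$ and $E'(u_j)\to0$. We put
$$
c_*=\frac1N\Big(\frac{\alpha_N}{\alpha}\Big)^{N-1}.
$$

**The deformation lemma** [W, Lemma 2.3]. Suppose there is no $(PS)_c$ sequence. Then for every small $\varepsilon>0$ there is a continuous map $\eta:W\to W$ that fixes each point of $\{E<c-2\varepsilon\}$ and sends $\{E\le c+\varepsilon\}$ into $\{E\le c-\varepsilon\}$.

**Basic properties of the index** ([FR]; see also [PAO, Chapter 2]). All sets below are symmetric subsets of $W\setminus\{0\}$.

- **(I1)** $i(M)=0$ if and only if $M=\emptyset$. If there is an odd continuous map $M\to M'$, then $i(M)\le i(M')$.
- **(I2)** The suspension of a nonempty closed $M$ has index $i(M)+1$. The suspension is $M\times[-1,1]$ with each end collapsed to a point, with the involution $(v,t)\mapsto(-v,-t)$.
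- **(I3)** Let $M,D_0,D_1$ be closed. Let $\varphi:M\times[0,1]\to D_0\cup D_1$ be continuous, onto, and odd in the first variable. If $\varphi(M\times\{j\})\subset D_j$ for $j=0,1$, then $i(D_0\cap D_1)\ge i(M)$.

## 2. The level estimate in a ball

**Lemma 1.** *Let $B\subset\Omega$ be an open ball of radius $r$, and let $\sigma\ge0$. Suppose $G(t)\ge-\sigma t^N/N$ for $t\ge0$, and $\beta>\beta_*(r,\sigma)$. Then there is $w\in W_0^{1,N}(B)\setminus\{0\}$ such that*
$$
\max_{t\ge0}E(tw)<c_*\qquad\text{and}\qquad E(tw)\to-\infty\ \text{ as }t\to+\infty. \tag{4}
$$

*Proof.* Center $B$ at $0$ and use Moser's variable $s=N\log(r/|x|)$. Then
$$
\int_B\phi(s)\,dx=|B|\int_0^\infty\phi(s)e^{-s}\,ds,\qquad |\nabla s|^N=\Big(\frac Nr\Big)^Ne^s,\qquad Nc_*=\frac{|B|}{\alpha^{N-1}}\Big(\frac Nr\Big)^N .
$$
Put $A=\sigma N!\,(r/N)^N$, so that $\beta_*(r,\sigma)=c_*e^{A/(N-1)}/|B|$. For $n\ge1$, define on $B$
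$$
w_n=\alpha^{-1/N'}\,\frac{\min(s,n)}{(n+A)^{1/N}} .
$$
The formulas above give
$$
\|w_n\|^N=Nc_*\frac n{n+A},\qquad \int_Bw_n^N\le Nc_*\frac{N!\,(r/N)^N}{n+A}.
$$
Hence $\int_B w_n\to0$, and
$$
E(tw_n)\le\frac{t^N}N\Big(\|w_n\|^N+\sigma\int_Bw_n^N\Big)\le c_*t^N\qquad(t\ge0). \tag{5}
$$
We will show that, for large $n$, the maximum of $E(tw_n)$ occurs before $t=1$.

Fix $b$ with $\beta_*(r,\sigma)<b<\beta$. Choose $\tau_0>0$ so that, on $[\tau_0,\infty)$, we have $\tau h(\tau)\ge b$ and the function $\tau^{-N}e^{\alpha\tau^{N'}}$ is increasing. Then $f\ge-C$ on $[0,\infty)$ for some $C>0$.

Let $t\ge1$. Where $w_n\ge\tau_0$, we have
$$
t^{1-N}w_nf(tw_n)\ge b\,t^{-N}e^{\alpha(tw_n)^{N'}}\ge b\,e^{\alpha w_n^{N'}} .
$$
Elsewhere the left side is at least $-Cw_n$. So for all $t\ge1$,
$$
t^{1-N}\frac d{dt}E(tw_n)\le Nc_*+C\int_Bw_n-bI_n,\qquad I_n:=\int_{\{w_n\ge\tau_0\}}e^{\alpha w_n^{N'}}dx. \tag{6}
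$$

To estimate $I_n$, substitute $s=n+z$. For each fixed $z\in\mathbb R$, as $n\to\infty$,
$$
\alpha w_n^{N'}=n\Big(1+\frac{\min(z,0)}n\Big)^{N'}\Big(1+\frac An\Big)^{-\frac1{N-1}}=n+N'\min(z,0)-\frac A{N-1}+o(1).
$$
In particular, $w_n\ge\tau_0$ at $s=n+z$ for large $n$. Fatou's lemma gives
$$
\liminf_{n\to\infty} I_n\ge|B|e^{-\frac A{N-1}}\Big(\int_{-\infty}^0e^{\frac z{N-1}}dz+\int_0^\infty e^{-z}dz\Big)=N|B|e^{-\frac A{N-1}}>\frac{Nc_*}b .
$$

Fix $n$ so large that the right side of (6), which does not depend on $t$, is negative. Put $w=w_n$. Then $E(tw)\to-\infty$, and $E(tw)$ attains its maximum at some $t<1$. By (5), this maximum is less than $c_*$. ∎

## 3. Making room for the ball

**Lemma 2.** *Let $\Omega$ be Lipschitz near some boundary point. There is $\theta=\theta(\Omega)>0$ with the following property. For every $\varepsilon\in(0,1]$ there are an open ball $B\subset\Omega$ of radius $\theta\varepsilon$ and an injective bounded linear map $T:W\to W$ such that*
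$$
Tu=0\ \text{ on }B\qquad\text{and}\qquad Q(Tu)\le(1+\varepsilon)Q(u)\qquad\text{for all }u\ne0 .
$$

*Proof.* Write $B_a=\{|x|<a\}$. In suitable coordinates and for some $a>0$,
$$
\Omega\cap B_{3a}=\{x\in B_{3a}:x_N>g(x')\},
$$
where $g$ is $L$-Lipschitz and $g(0)=0$. Fix $\chi\in C_c^\infty(B_{2a})$ with $0\le\chi\le1$ and $\chi=1$ on $B_a$. For small $\ell\in(0,a)$, the map
$$
\Phi(x)=x+\ell\chi(x)e_N
$$
is a diffeomorphism of $\mathbb R^N$, and $D\Phi=I+O(\ell)$ uniformly. The points that it moves go upward and stay in $B_{3a}$, so $\Phi(\Omega)\subset\Omega$. Hence $Tu=u\circ\Phi^{-1}$ defines an injective bounded linear map $W\to W$. A change of variables gives $Q(Tu)\le(1+C\ell)Q(u)$, with $C=C(\Omega)$.

Let $B^\pm\subset B_a$ be the open balls of radius $\ell/(2+2L)$ centered at $\pm\frac\ell2e_N$. Since $|g(x')|\le L|x'|$, we have $B^+\subset\Omega$ and $B^-\cap\Omega=\emptyset$. As $\Phi(B^-)=B^+$, every $Tu$ vanishes on $B:=B^+$. Finally, take $\ell$ to be a sufficiently small fixed multiple of $\varepsilon$. ∎

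## 4. Linking

The next lemma is a form of linking over cones [PS, DL1]. The odd extension in its proof is taken from [YP]. No compactness of the cone is needed.

**Lemma 3.** *Assume* (H$_k$) *for some $k\ge1$. Let $B\subset\Omega$ be an open ball, and let $w\in W_0^{1,N}(B)$ satisfy* (4). *Let $\mathcal C\subset W$ be a closed symmetric cone, containing $0$, of functions that vanish on $B$. Suppose that, for some $\kappa>0$,*
$$
i(\mathcal C\cap S)\ge k-1\qquad\text{and}\qquad E(v)\le-\kappa\|v\|^N\ \text{ for all }v\in\mathcal C.
$$
*Then $E$ has a $(PS)_c$ sequence for some $c\in(0,c_*)$.*

*Proof.* **The minimax level.** If $v\in W$ vanishes on $B$, then
$$
\|v+tw\|^N=\|v\|^N+|t|^N\|w\|^N,\qquad E(v+tw)=E(v)+E(tw). \tag{7}
$$
Put $X=\{v+tw:v\in\mathcal C,\ t\ge0\}$. By (7) and (4), the set $X$ is closed, $\sup_XE<c_*$, and $E\le0$ on $X$ outside a bounded set. Define
$$
\Gamma=\{\gamma\in C(X,W):\gamma(u)=u\text{ whenever }E(u)\le0\},\qquad c=\inf_{\gamma\in\Gamma}\ \sup_{X}E\circ\gamma .
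$$
The identity belongs to $\Gamma$, so $c<c_*$.

It suffices to prove that $c>0$. Indeed, suppose that $c>0$ and there is no $(PS)_c$ sequence. Take $\eta$ from the deformation lemma with $2\varepsilon<c$, and take $\gamma\in\Gamma$ with $E\circ\gamma\le c+\varepsilon$. Then $\eta\circ\gamma\in\Gamma$ and $E\circ\eta\circ\gamma\le c-\varepsilon$, a contradiction.

**A lower bound near $0$.** We may assume $\sigma_1<\lambda_k$. Put $\nu=\lambda_k-\sigma_1/2$. By (H$_k$) and the boundedness of $h$,
$$
G(t)\le\tfrac1N(\lambda_k-\sigma_1)|t|^N+C|t|^{N+1}e^{\alpha|t|^{N'}}\quad\text{for all }t.
$$
When $2\alpha\|u\|^{N'}\le\alpha_N$, the Cauchy–Schwarz, Sobolev and Trudinger–Moser inequalities give $\int_\Omega|u|^{N+1}e^{\alpha|u|^{N'}}\le C\|u\|^{N+1}$. So we can fix a small $\rho>0$ such that
$$
\|u\|=\rho,\quad Q(u)\ge\nu\quad\Longrightarrow\quad E(u)\ge\frac{\sigma_1}{2N\nu}\rho^N-C\rho^{N+1}=:m>0. \tag{8}
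$$

**Every $\gamma(X)$ contains such a point $u$.** Let $Y=X\cup(-X)=\mathcal C+\mathbb Rw$, a closed symmetric cone. Then $i(Y\cap S)\ge k$. For $k=1$ this holds because $Y\cap S\neq\emptyset$. For $k\ge2$ it follows from (I1) and (I2), since normalizing $(1-|t|)v+tw$ gives an odd continuous map from the suspension of $\mathcal C\cap S$ to $Y\cap S$.

Let $\gamma\in\Gamma$. It is the identity on $X\cap(-X)=\mathcal C$, so it extends to an odd continuous map $\gamma:Y\to W$. This map fixes $0$ and all points of large norm. Choose $0<r_0<r_1$ such that $\|\gamma(y)\|<\rho$ when $\|y\|=r_0$, and $\|\gamma(y)\|>\rho$ when $\|y\|=r_1$.

Apply (I3) with $M=Y\cap S$ and $\varphi(y,t)=((1-t)r_0+tr_1)y$. Take $D_0$ and $D_1$ to be the parts of $\{y\in Y:r_0\le\|y\|\le r_1\}$ where $\|\gamma(y)\|\le\rho$ and $\|\gamma(y)\|\ge\rho$, respectively. We find that $Z=D_0\cap D_1$ has index at least $k$. By (I1), so does $\rho^{-1}\gamma(Z)\subset S$.

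Since $\nu<\lambda_k$, the definition of $\lambda_k$ gives $y\in Z$ with $Q(\gamma(y))>\nu$. Replacing $y$ by $-y$ if necessary, we may take $y\in X$. Then $E(\gamma(y))\ge m$ by (8). Hence $c\ge m>0$. ∎

## 5. Passing to the limit

This step follows [FMR, O, HP]. To pass to the limit in the $N$-Laplacian we use the truncation argument of Boccardo and Murat [BM].

**Lemma 4.** *If $E$ has a $(PS)_c$ sequence $(u_j)$ with $0<c<c_*$, then* (P) *has a nontrivial solution.*

*Proof.* Since $h$ is bounded and $N'>1$, we have $G(t)=o(e^{\alpha|t|^{N'}})$ as $|t|\to\infty$. Since $\beta>0$, it follows that $tf(t)>0$ for large $|t|$, and
$$
|f(t)|+|G(t)|=o\big(tf(t)\big)\qquad\text{as }|t|\to\infty. \tag{9}
$$
In particular, $tf(t)$ and $tf(t)-2NG(t)$ are bounded below. Thus
$$
\|u_j\|^N-C\le2NE(u_j)-E'(u_j)u_j\le C+o(\|u_j\|),
$$
so $(u_j)$ is bounded. Then $\int_\Omega u_jf(u_j)=\|u_j\|^N+o(1)$ is bounded, and hence so is $\int_\Omega|u_jf(u_j)|$.

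Along a subsequence, $u_j\to u$ weakly in $W$, almost everywhere, and in every $L^p$ with $p<\infty$. By (9), the sequences $f(u_j)$ and $G(u_j)$ are uniformly integrable. Vitali's theorem gives
$$
f(u_j)\to f(u)\quad\text{and}\quad G(u_j)\to G(u)\qquad\text{in }L^1(\Omega). \tag{10}
$$

**The limit is a solution.** Write $J(\xi)=|\xi|^{N-2}\xi$ and $z_j=\max(-1,\min(u_j-u,1))$. Then $|z_j|\le1$, and $z_j\to0$ almost everywhere and weakly in $W$. So $E'(u_j)z_j$, $\int_\Omega f(u_j)z_j$ and $\int_\Omega J(\nabla u)\cdot\nabla z_j$ all tend to $0$. The elementary inequality $(J(\xi)-J(\zeta))\cdot(\xi-\zeta)\ge2^{2-N}|\xi-\zeta|^N$ gives
$$
2^{2-N}\int_{\{|u_j-u|<1\}}|\nabla u_j-\nabla u|^N\le\int_\Omega\big(J(\nabla u_j)-J(\nabla u)\big)\cdot\nabla z_j\to0 .
$$
Since $|\{|u_j-u|\ge1\}|\to0$, we get $\nabla u_j\to\nabla u$ in measure. As $J(\nabla u_j)$ is bounded in $L^{N'}$, it converges to $J(\nabla u)$ in $L^1$. Together with (10), this gives $E'(u)\phi=0$ for all $\phi\in C_c^\infty(\Omega)$. By density, $E'(u)=0$.

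**The limit is nonzero.** Suppose $u=0$. By (10), $\|u_j\|^N\to Nc<(\alpha_N/\alpha)^{N-1}$. So there is $q>1$ with $q\alpha\|u_j\|^{N'}\le\alpha_N$ for large $j$. By the Trudinger–Moser inequality, $f(u_j)$ is bounded in $L^q$. Since $u_j\to0$ in $L^{q/(q-1)}$,
$$
Nc=\lim\|u_j\|^N=\lim\int_\Omega u_jf(u_j)=0,
$$
a contradiction. ∎

## 6. Proof of the Theorem

**(a)** Apply Lemma 1 to a ball of radius $d$, with $\sigma=\sigma_0$. Then apply Lemma 3 with $k=1$ and $\mathcal C=\{0\}$, followed by Lemma 4.

**(b)** Comparing (1) with (H$_k$) gives $\lambda_{k-1}+\sigma_0<\lambda_k$. Take $B$ and $T$ from Lemma 2 with $\varepsilon=\sigma_0/(3\lambda_k)<1$. The ball $B$ has radius $r=\theta\sigma_0/(3\lambda_k)$. Put
$$
K=N^{N-1}(3\lambda_k/\theta)^N .
$$
Then (2) says exactly that $\beta>\beta_*(r,0)$. Since $G\ge0$ by (1), Lemma 1 provides $w\in W_0^{1,N}(B)$ satisfying (4).

Let $\mu=\lambda_{k-1}+2\sigma_0/3$, and consider the closed symmetric cone
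$$
\mathcal C=\Big\{v\in W:\ v=0\text{ a.e. on }B,\ \ \|v\|^N\le\mu\int_\Omega|v|^N\Big\}.
$$
By (1), every $v\in\mathcal C$ satisfies
$$
E(v)\le\frac1N\Big(1-\frac{\lambda_{k-1}+\sigma_0}{\mu}\Big)\|v\|^N=-\frac{\sigma_0}{3N\mu}\|v\|^N .
$$

By the definition of $\lambda_{k-1}$, there is a symmetric set $M\subset S$ with $i(M)\ge k-1$ on which $Q\le\lambda_{k-1}+\sigma_0/3<\lambda_k$. For $u\in M$,
$$
Q(Tu)\le Q(u)+\varepsilon\lambda_k\le\mu .
$$
So $u\mapsto Tu/\|Tu\|$ is an odd continuous map $M\to\mathcal C\cap S$, and $i(\mathcal C\cap S)\ge k-1$ by (I1). Lemmas 3 and 4 now give a nontrivial solution of (P). ∎
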